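\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\cc}{{\mathbb C}}
\newcommand{\qq}{{\mathbb Q}}
\newcommand{\dd}{{\mathbb D}}
\newcommand{\Ee}{{\mathcal E}}
\newcommand{\Lk}{\operatorname{Lk}}
\newcommand{\Ex}{\operatorname{Ex}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}

\title[Cones and suspensions]{Cones and suspensions among the dual complexes of log Calabi--Yau pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose $(X,\Delta)$ is a log Calabi--Yau pair. If a regular function on $X-\fl{\Delta}$ vanishes at a log canonical place, we show that the dual complex is PL homeomorphic to the suspension of the dual complex of a pair of smaller dimension. A companion theorem gives a cone when $\Delta$ has a fractional part. This reduces the PL sphere question of Koll\'ar and Xu to a class of primitive pairs, and answers it for all other pairs of dimension five. We also show that the essential skeleton of a degenerating Calabi--Yau complete intersection is PL homeomorphic to the dual complex of a log Calabi--Yau pair.
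\end{abstract}

\maketitle

\section{Introduction}

A {\em log Calabi--Yau pair} is a projective log canonical pair $(X,\Delta)$ with $\Delta$ effective and $K_X+\Delta\sim_{\qq}0$. Its {\em dual complex} $\dd(X,\Delta)$ records the intersections among the components of $\fl{\Delta}$ on a dlt model. By de Fernex, Koll\'ar and Xu \cite{dFKX} it is well defined up to PL homeomorphism.

Simpson \cite{Simpson} proved that the dual boundary complex of the $SL_2$ character variety of a punctured sphere is a homotopy sphere. He placed this within two larger expectations: the statement should hold for log Calabi--Yau varieties in general, following Kontsevich, and it should hold in the PL category. For character varieties the homotopy statement, allowing a finite quotient, is now a theorem of Huang and Su \cite{HuangSu}. The general problem was formulated by Koll\'ar and Xu, who solved it when $\dim X\leq 4$.

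\begin{question}[{\cite[Question 4]{KX}}]
\label{question}
Is $\dd(X,\Delta)$ PL homeomorphic to $S^{m-1}/G$ for some finite subgroup $G\subset O(m)$?
\end{question}

We call such a space a {\em linear quotient}. One difficulty is that the minimal model program simplifies dual complexes by collapsing them, and a collapse forgets the PL type. We show how to retain it. The result is a pair of structure theorems, valid in every dimension and with no assumption that the dual complex is a manifold.

\begin{theorem}
\label{suspension}
Let $(X,\Delta)$ be a log Calabi--Yau pair of dimension $n$. Suppose that some nonzero regular function on $X-\fl{\Delta}$ has positive order along a log canonical place. Then there is a log Calabi--Yau pair $(D,\Delta_D)$ of dimension $n-1$ and a PL homeomorphism
$$
\dd(X,\Delta)\cong S^0\ast \dd(D,\Delta_D).
$$
\end{theorem}

If $\Sigma$ is a complex with boundary, write $\widehat{\Sigma}$ for $\Sigma$ with its boundary coned off. Otherwise put $\widehat{\Sigma}=\Sigma$. Recall that $(X,\Delta)$ has {\em maximal intersection} if its dual complex has dimension $n-1$.

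\begin{theorem}
\label{cone}
Let $(X,\Delta)$ be a log Calabi--Yau pair of dimension $n$, and put $\Sigma=\dd(X,\Delta)$. Suppose that either
\begin{enumerate}
\item $(X,\Delta)$ is dlt, $\fl{\Delta}$ is the support of an effective nef and big divisor, and $\Delta\neq\fl{\Delta}$; or
\item $(X,\Delta)$ has maximal intersection and $2(K_X+\Delta)\not\sim 0$.
\end{enumerate}
Then $\Sigma$ has boundary, and $\Sigma\cup(\partial\Sigma\times[0,1])$ is PL homeomorphic to the cone over $\widehat{\dd}(D,\Delta_D)$, for a log Calabi--Yau pair $(D,\Delta_D)$ of dimension $n-1$.
\end{theorem}

Call a pair {\em primitive} if neither theorem can be brought to bear on it. Precisely, no crepant birational model should satisfy the hypothesis of Theorem \ref{suspension}, and no such model should have a fibration, with all log canonical centers horizontal, whose generic fiber satisfies hypothesis (1) of Theorem \ref{cone}. The base of this fibration may be a point.

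\begin{corollary}
\label{reduction}
A counterexample to Question \ref{question} of smallest dimension is primitive. The question has a positive answer
\begin{enumerate}
\item for all non-primitive pairs of dimension $5$, in particular for those with maximal intersection in which $\Delta$ has a coefficient other than $\frac12$ and $1$;
\item in any dimension $n$, when $X-\fl{\Delta}$ has $n-4$ invertible functions which are multiplicatively independent modulo constants.
\end{enumerate}
\end{corollary}

The same method connects Question \ref{question} with the conjecture of Kontsevich and Soibelman \cite{KS} on degenerations. Let $C$ be a smooth complex curve with function field $K$, and fix a point $0\in C$.

\begin{theorem}
\label{degeneration}
Let $Y$ be a smooth irreducible anticanonical divisor in a smooth Fano variety of Picard number one over $K$. Then the essential skeleton of $Y$ at $0$ is PL homeomorphic to the dual complex of a complex log Calabi--Yau pair of dimension $\dim Y+1$.
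\end{theorem}

This covers all smooth Calabi--Yau complete intersections of dimension at least $2$ in projective space over $K$.

Neither Question \ref{question} nor the Kontsevich--Soibelman conjecture is settled here. The primitive case remains, and is discussed in Section \ref{sec-primitive}.

\subsection{Strategy of the proof}
Fix $\Sigma=\dd(X,\Delta)$ and lower $\Delta$ to a dlt boundary $B$. The dual complex of $B$ is a subcomplex of $\Sigma$. A $(K_X+B)$-minimal model program leaves $\Sigma$ unchanged and shrinks the subcomplex, in good cases by collapses.

If $\Sigma$ were a PL manifold, these collapses would preserve regular neighborhoods. We do not know that it is one. However, a collapse across a free face $\sigma$ preserves regular neighborhoods as soon as the link of $\sigma$ is a suspension with the direction of collapse as a pole (Lemma \ref{homogeneous}).

The main observation is that this link is the dual complex of a stratum on which the extremal contraction is a Fano fibration. So the property which we need is itself an instance of the suspension theorem, in smaller dimension. This gives an induction. We divide $\Sigma$ into two complementary subcomplexes, shrink each to a point by its own program, and conclude that $\Sigma$ is the union of two cones (Section \ref{sec-reduced}).

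For Theorem \ref{cone} we work in $\widehat{\Sigma}$. The added vertex plays the role of one more boundary divisor, standing for the whole fractional part of $\Delta$ (Section \ref{sec-fractional}).

\subsection{Relation with other work}
The description of a step of the program as a collapse is due to de Fernex, Koll\'ar and Xu \cite{dFKX}. Our Lemma \ref{ray} is a form of their result, proved here because we need precise information about the strata involved.

Koll\'ar and Xu \cite[\S 2]{KX} showed that a fractional boundary makes the dual complex collapsible when $\fl{\Delta}$ is the support of a big and semiample divisor. They left the PL type open, and Theorem \ref{cone} addresses that point. Mauri \cite{Mauri} treated Question \ref{question} for certain dlt pairs on Mori fiber spaces. The closest precedent for Theorem \ref{suspension} is due to Mauri and Moraga \cite{MauriMoraga}. When the birational complexity is less than the dimension, they write the dual complex as a union of two collapsible subcomplexes. That determines it provided it is already known to be a PL manifold.

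On the topological side, collapses which respect the local structure of an ambient polyhedron were studied by Akin \cite{Akin}, and Lemma \ref{homogeneous} belongs to his theory. Our two statements are modelled on Perelman's suspension and soul theorems for positively curved Alexandrov spaces \cite{Perelman}, the first of which extends the sphere theorem of Grove and Shiohama \cite{GS}. No metric enters the proofs.

\section{Dual complexes}
\label{sec-dual}

The statements of the introduction are over $\cc$. Since we shall pass to a generic fiber, in Sections \ref{sec-dual}--\ref{sec-fractional} the ground field is any field of characteristic zero, and ``irreducible'' refers to that field. We use the minimal model program as in \cite{KM} \cite{BCHM} \cite{Kollar}. A {\em contraction} is a projective surjective morphism of normal varieties with connected fibers.

The points of $\Sigma=\dd(X,\Delta)$ are the valuations of log discrepancy zero, up to scale. Each dlt model gives a cell structure on this set, and these structures define a single PL type \cite[Proposition 11]{dFKX}, \cite[\S 3]{MMS}. In particular $\Sigma$ is unchanged by the steps of any minimal model program, since these are crepant for $K_X+\Delta$. The complex is pure-dimensional \cite[4.40]{Kollar}.

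Suppose that $X$ is $\qq$-factorial, that $0\leq B\leq\Delta$, and that $(X,B)$ is dlt. At the generic point of a stratum of $\fl{B}$ we have $B=\Delta$. Choose a dlt modification of $(X,\Delta)$ which is an isomorphism over these points. Then the dual complex $\dd(B)$ of $\fl{B}$ is a subcomplex of $\Sigma$.

For a cell $\sigma$ of $\dd(B)$, let $X_\sigma$ be its stratum. Let $B_\sigma\leq\Delta_\sigma$ be the boundaries on $X_\sigma$ given by adjunction. Then $(X_\sigma,B_\sigma)$ is dlt, $(X_\sigma,\Delta_\sigma)$ is log Calabi--Yau, and
\begin{equation}
\label{link}
\Lk(\sigma,\Sigma)\cong\dd(X_\sigma,\Delta_\sigma).
\end{equation}
For the empty cell we put $X_\emptyset=X$.

\begin{lemma}
\label{centers}
Let $D$ be a component of $\fl{\Delta}$ which does not contain $X_\sigma$, and let $\Gamma$ be a component of $D\cap X_\sigma$. Then $\Gamma$ has coefficient $1$ in $\Delta_\sigma$. The only components of $\Delta$ containing $\Gamma$ are $D$ and those which contain $X_\sigma$.
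\end{lemma}
\begin{proof}
Let $\Theta$ be the sum of $D$ and the components through $X_\sigma$. An intersection of log canonical centers is a union of such centers \cite[4.41]{Kollar}, so $\Gamma$ is a log canonical center of $(X,\Theta)$. This gives the first assertion by adjunction. The second holds because $(X,\Delta)$ is log canonical and $X$ is $\qq$-factorial.
\end{proof}

We frequently use the {\em connectedness theorem} \cite[5.48]{KM}: if $(X,B)$ is dlt and $-(K_X+B)$ is ample relative to a contraction, then $\fl{B}$ meets each fiber in a connected set. When the components of $\fl{B}$ are $\qq$-Cartier, the same holds for any union of them, as we may lower the other coefficients slightly.

\section{Homogeneous collapsing}
\label{sec-pl}

All complexes are finite regular $\Delta$-complexes, and all homeomorphisms are PL. Write $N(S)$ for a regular neighborhood of a subcomplex $S$ of $P$. It is unique up to isotopy, and its frontier is bicollared in $P$ \cite{RS}. Say that $S$ and $S'$ are {\em equivalent in $P$} if some homeomorphism of $P$ takes $N(S)$ onto $N(S')$.

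A point $x$ of a polyhedron $L$ is a {\em pole} if there is a homeomorphism $L\cong S^0\ast\Lambda$ taking $x$ to a point of $S^0$. In that case $\Lambda\cong\Lk(x,L)$.

Suppose $\sigma$ is a free face of $\tau$ in $S$. The cell $\tau$ determines a vertex of $\Lk(\sigma,P)$. Call the elementary collapse which removes $\sigma$ and $\tau$ {\em homogeneous in $P$} if this vertex is a pole of $\Lk(\sigma,P)$.

\begin{lemma}
\label{homogeneous}
If $S'$ is obtained from $S$ by a homogeneous collapse, then $S$ and $S'$ are equivalent in $P$.
\end{lemma}
\begin{proof}
For a cell $\rho$, let $H_\rho$ be the closed star of its barycenter in the second barycentric subdivision of $P$. It is the product of a ball of dimension $\dim\rho$ with the cone on $\Lk(\rho,P)$. It meets the corresponding sets for the proper faces of $\rho$ along the boundary of the ball times that cone. We may take $N(S)=\bigcup_{\rho\in S}H_\rho$, so that
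$$
N(S)=N(S')\cup H,\qquad H:=H_\sigma\cup H_\tau .
$$

Put $a=\dim\sigma$ and $\Lambda=\Lk(\tau,P)$, and let $c\Lambda$ be the cone on $\Lambda$. Then $H_\tau\cong I^{a+1}\times c\Lambda$, where $I=[0,1]$. By hypothesis the cone on $\Lk(\sigma,P)$ is $I\times c\Lambda$, with $\{1\}\times c\Lambda$ a prescribed cone neighborhood of the pole in the link. Therefore $H_\sigma\cong I^a\times I\times c\Lambda$. It is a collar on $H_\sigma\cap H_\tau$, which in $H_\tau$ is the product of $c\Lambda$ with an $a$-ball in $\partial I^{a+1}$. It follows that $H\cong I^{a+1}\times c\Lambda$, and that $H\cap N(S')$ is again the product of $c\Lambda$ with an $a$-ball in $\partial I^{a+1}$.

In other words, $H$ is the cone on $S^a\ast\Lambda$, and $H\cap N(S')$ is a cone neighborhood in $S^a\ast\Lambda$ of a point of $S^a$. With $R=S^{a-1}\ast\Lambda$, we may thus write
$$
H\cong[1,2]\ast R,\qquad H\cap N(S')=\{1\}\ast R .
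$$
Here $\{1\}\ast R$ lies in the frontier of $N(S')$, and $\{2\}\ast R$ in that of $N(S)$. Away from $R$, each is open in the corresponding frontier.

Using the bicollars of these frontiers, pinched along $R$, enlarge $H$ to a copy of $[0,3]\ast R$ in $P$. It meets $N(S')$ in $[0,1]\ast R$ and $N(S)$ in $[0,2]\ast R$, and its frontier lies in $\{0,3\}\ast R$. Take a homeomorphism of $[0,3]$ which fixes the endpoints and sends $2$ to $1$. Its join with the identity of $R$ extends by the identity to all of $P$.
\end{proof}

\begin{lemma}
\label{twocones}
Partition the vertices of $P$ into two sets, and let $S$ and $T$ be the full subcomplexes on them. If $S$ is equivalent to a vertex $x$ and $T$ to a vertex $y$, then $x$ and $y$ are poles of $P$, and their links are homeomorphic.
\end{lemma}
\begin{proof}
We may choose $N(S)$ and $N(T)$ to cover $P$ and to meet in their common frontier. Each is a cone over that frontier. The homeomorphism taking $N(S)$ to $N(x)$ shows that the closure of $P-N(x)$ is a cone over its frontier. Hence $x$ is a pole, and the same argument applies to $y$.
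\end{proof}

For a pure complex $L$, let $\partial L$ be generated by the cells of codimension one which lie in exactly one top cell. We count the empty cell. Thus a single point {\em has boundary}, consisting of the empty cell, whereas $S^0$ and the empty complex do not. When $L$ has boundary, put
$$
\widehat{L}=L\cup(\infty\ast\partial L),
$$
where $\infty$ is a new vertex. A cell $\sigma$ lies in $\partial L$ exactly when its link has boundary. Its link in $\widehat{L}$ is obtained from its link in $L$ by the same construction.

\begin{lemma}
\label{hat}
Suppose $x$ is a pole of $L$, with link $\Lambda$. Then $x$ is a pole of $\widehat{L}$. Moreover $L$ has boundary if and only if $\Lambda$ does, and in that case $x$ is a pole of $\partial L$.
\end{lemma}
\begin{proof}
From $L=S^0\ast\Lambda$ we get $\partial L=S^0\ast\partial\Lambda$ and $\widehat{L}=S^0\ast\widehat{\Lambda}$.
\end{proof}

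\section{Strata and extremal rays}
\label{sec-rays}

Let $(X,B)$ be $\qq$-factorial and dlt, and let $f:X\to W$ be the contraction of a $(K_X+B)$-negative extremal ray $R$. Call a divisor {\em positive}, {\em trivial} or {\em negative} according to its degree on $R$.

Let $\Ex(f)$ be the union of the positive-dimensional fibers, and let $\Ee$ be the set of cells $\sigma$ of $\dd(B)$ with $X_\sigma\subset\Ex(f)$. If $f$ is of fiber type, $\Ee$ consists of all cells, including the empty one. If $f$ is birational, the divisorial contraction or flip strictly increases exactly those discrepancies which are centered in $\Ex(f)$ \cite[3.38]{KM}. Its effect on $\dd(B)$ is therefore to remove the cells of $\Ee$.

\begin{lemma}
\label{birational}
Let $g:V\to V'$ be a birational contraction, with $(V,B)$ dlt and $-(K_V+B)$ relatively ample. Suppose that the components of $\fl{B}$ are $\qq$-Cartier. Let $D_1,\ldots,D_r$ be relatively ample sums of such components, no two having a component in common. Then $g$ is an isomorphism at each generic point $y$ of $D_1\cap\cdots\cap D_r$.
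\end{lemma}

In the application $V$ is a stratum of $X$, and it is the restrictions of the boundary components of $X$ which are $\qq$-Cartier, whether or not they are irreducible. The proof uses only this: $\fl{B}$ is a sum of reduced $\qq$-Cartier divisors, among them the $D_i$, each of which has disjoint components.

\begin{proof}
We use induction on $r$, the case $r=0$ being clear. Localize at $z=g(y)$. By connectedness each $D_i$ is then irreducible. Being relatively ample, it is not exceptional. This settles the case $r=1$.

Suppose $r\geq2$. By induction applied to the Stein factorization of $g|_{D_i}$, the point $y$ is isolated in $D_i\cap g^{-1}(z)$. By connectedness it is the only point of that set. Since $D_i$ is ample, the fiber $g^{-1}(z)$ has dimension at most one.

Suppose the fiber contains an integral curve $\Gamma$, and put $D=\sum D_i$. Then $\Gamma$ meets $D$ exactly at $y$, where $V$ is regular. Kawamata--Viehweg vanishing gives $R^1g_*\mathcal{O}(-D)=0$. As the fiber has dimension one, $H^1(\Gamma,\mathcal{O}(-D)|_\Gamma)=0$. By Riemann--Roch over $k(z)$,
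$$
r\,[k(y):k(z)]\leq\deg D|_\Gamma\leq h^0(\mathcal{O}_\Gamma)\leq[k(y):k(z)],
$$
a contradiction.
\end{proof}

\begin{lemma}
\label{ray}
\begin{enumerate}
\item If no component of $\fl{B}$ is positive, then $f|_{X_\sigma}$ has positive-dimensional fibers for every $\sigma\in\Ee$.
\item If all components of $\fl{B}$ are trivial and $f$ is birational, then $\Ee$ is empty.
\item Let $D$ be a positive component of $\fl{B}$, and let $\sigma\in\Ee$ not have $D$ as a vertex. Then $f|_{X_\sigma}$ has positive-dimensional fibers, and $X_\sigma\cap D$ is irreducible. Write $\sigma D$ for its cell. Every cell of $\Ee$ having $D$ as a vertex arises uniquely in this way.
\end{enumerate}
\end{lemma}
\begin{proof}
Given a cell $\sigma$, let $V\supset X_\sigma$ be the stratum of the face obtained by omitting its positive vertices. A divisor which is not positive contains every fiber of $f$ which it meets. The components of an intersection of boundary divisors are disjoint, so $V$ has the same property. This proves (1).

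Let $g:V\to V'$ be the Stein factorization of $f|_V$. If $\sigma\in\Ee$ then $X_\sigma\subset\Ex(g)$, so $g$ is not birational by Lemma \ref{birational}. The converse is clear, hence
\begin{equation}
\label{criterion}
\sigma\in\Ee\quad\Longleftrightarrow\quad\dim V'<\dim V .
\end{equation}

For (2), the components of $\fl{B}$ are pullbacks of $\qq$-Cartier divisors on $W$. Thus $f(X_\sigma)$ is a connected component of an intersection of $\operatorname{codim}X_\sigma$ such divisors. Its dimension is at least that of $X_\sigma$, so $\sigma\notin\Ee$ by (1).

For (3), let $D_1,\ldots,D_r$ be the positive vertices of $\sigma$. The set $V\cap D_1$ meets each fiber of $g$ in a nonempty connected set, so it is a single stratum dominating $V'$. By connectedness of $D_1+D$, the set $V\cap D_1\cap D$ also dominates $V'$. Therefore $V\cap D_1$ has positive-dimensional fibers. Repeating this with $D_2,\ldots,D_r$, we find that $X_\sigma$ has positive-dimensional fibers and that $X_\sigma\cap D$ is a single stratum. The last assertion follows from \eqref{criterion}, because omitting the vertex $D$ does not change $V$.
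\end{proof}

In case (3), we can remove the pairs $(\sigma,\sigma D)$ with $\sigma$ nonempty by elementary collapses, in order of decreasing dimension. If $f$ is birational, the result is the dual complex after the step. If $f$ is of fiber type, the result is the vertex $D$.

The next definition describes the structure carried by the strata of the free faces.

\begin{definition}
A {\em marked fibration} consists of a log Calabi--Yau pair $(Y,\Delta)$, a contraction $Y\to Z$, a $\qq$-Cartier prime divisor $D$ dominating $Z$, and a boundary $B\leq\Delta$. We require that $(Y,B)$ be plt, that $\fl{B}=D$, and that
$$
E:=\Delta-B\sim_{\qq}-(K_Y+B)
$$
be ample over $Z$. The marked fibration is {\em reduced} if $E$ is supported on $\fl{\Delta}$.
\end{definition}

\begin{lemma}
\label{marked}
In Lemma \ref{ray}(3), suppose that $B\leq\Delta$ with $(X,\Delta)$ log Calabi--Yau. Then $(X_\sigma,\Delta_\sigma)$ carries a marked fibration with marked divisor $X_\sigma\cap D$. It is reduced if $\Delta-B$ is supported on $\fl{\Delta}$.
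\end{lemma}
\begin{proof}
Take the Stein factorization of $f|_{X_\sigma}$. From $B_\sigma$, subtract a small multiple of the restrictions of those components of $\fl{B}$ which differ from $D$ and do not contain $X_\sigma$. The result is plt, and ampleness is preserved. The last assertion follows from Lemma \ref{centers}.
\end{proof}

We shall choose extremal rays by the following rule. Suppose $X$ is $\qq$-factorial and of Fano type over $Z$, and $A$ is nef and big over $Z$. Then for any divisor $M$ there is a terminating $M$-program over $Z$ all of whose rays satisfy
\begin{equation}
\label{scaling}
A\cdot R\geq0,\quad\mbox{with strict inequality for a ray of fiber type.}
\end{equation}
Indeed, let $s\geq0$ be maximal such that $A+sM$ is nef. Contract a ray with $M\cdot R<0$ and $(A+sM)\cdot R=0$, and continue. The process terminates because $X$ is a Mori dream space over $Z$ \cite{BCHM}. The strict inequality holds because $A$ is big.

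\section{Reduced marked fibrations}
\label{sec-reduced}

Consider any marked fibration, and put $\Sigma=\dd(Y,\Delta)$. Let $\mu:Y'\to Y$ be a $\qq$-factorial dlt modification of $(Y,\Delta)$. Let $S\subset\Sigma$ be the full subcomplex on the vertices whose centers lie in $D$, and let $T$ be the full subcomplex on the remaining vertices. Thus $T$ consists of the valuations in $\Sigma$ which have order zero on $D$. These are the log canonical places of $(Y,\Delta-D)$.

We construct one program for each of $S$ and $T$. On every model we continue to write $\Delta$ for the crepant boundary and $D$ for the strict transform.

\begin{lemma}
\label{programS}
There is a dlt boundary $B'\leq\Delta$ on $Y'$ with $\dd(B')=S$, and a sequence of birational steps of the $(K+B')$-program which ends with dual complex the vertex $D$. At each step, either some component of $\fl{B'}$ is positive or all are trivial. If the marked fibration is reduced, then $\Delta-B'$ is supported on $\fl{\Delta}$.
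\end{lemma}
\begin{proof}
For small $\epsilon>0$, the crepant pullback $B_0$ of the plt boundary $(1-\epsilon)\Delta+\epsilon B$ is effective. Raise to $1$ the coefficients of the exceptional divisors lying over $D$. This gives $B'=B_0+F$, with $F$ effective and exceptional.

Over $Y$ we have $K+B'\equiv F$. The program over $Y$ terminates, and it contracts $F$ by the negativity lemma. The pullback of $D$ is effective, has support $\fl{B'}$, and is trivial on every ray. This gives the alternative. The last statement is clear from the construction.
\end{proof}

\begin{lemma}
\label{programT}
There is a $\qq$-factorial crepant model on which $B'':=\Delta-D$ is dlt with $\dd(B'')=T$, and a $(K+B'')$-program ending in a Mori fiber space. Each of its contractions, including the last, is of one of the following kinds.
\begin{enumerate}
\item[$(\alpha)$] It is birational, and all components of $\fl{B''}$ are trivial.
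\item[$(\beta)$] Some component of $\fl{B''}$ is positive.
\item[$(\gamma)$] No component of $\fl{B''}$ is positive, but some component of $\Delta$ with coefficient less than $1$ is positive.
\end{enumerate}
The divisor $D$ is positive at every step. If the marked fibration is reduced, every step is of kind $(\alpha)$ or $(\beta)$.
\end{lemma}
\begin{proof}
Let $\nu:(Y'',B'')\to(Y,\Delta-D)$ be a $\qq$-factorial dlt modification. No exceptional divisor lies over $D$, so the crepant pullback of $\Delta$ is $B''+D$.

Put $A=\nu^*E$, which is nef and big over $Z$. Outside the support of $E$ the pair $(Y,\Delta)$ is plt. Hence this support contains every log canonical center other than $D$, and
$$
\fl{B''}\subset\operatorname{Supp}A\subset\operatorname{Supp}B''.
$$
In the reduced case the first inclusion is an equality.

For $0<\delta'\ll\delta\ll1$, the pair $(Y,\Delta-\delta E-\delta'D)$ is klt, its anti-log-canonical class is ample over $Z$, and its crepant pullback is effective. So $Y''$ is of Fano type over $Z$. Run the program for $K+B''\sim_{\qq}-D$ over $Z$, following the rule \eqref{scaling}. It ends in a Mori fiber space because $D$ dominates $Z$.

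Suppose that a step is of neither kind $(\alpha)$ nor kind $(\beta)$. Then either a component of $\fl{B''}$ is negative or the step is of fiber type. In both cases \eqref{scaling} forces some component of $A$ outside $\fl{B''}$ to be positive. This is kind $(\gamma)$, and in the reduced case $A$ has no such component.
\end{proof}

\begin{proposition}
\label{reduced}
For a reduced marked fibration, the vertex $D$ is a pole of $\dd(Y,\Delta)$.
\end{proposition}
\begin{proof}
We use induction on $\dim Y$. In both programs, the difference between $\Delta$ and the dlt boundary is supported on $\fl{\Delta}$. A birational step with all components trivial does not change the dual complex, by Lemma \ref{ray}(2).

Every other step has a positive component $D'$, and gives collapses of pairs $(\sigma,\sigma D')$ with $\sigma$ nonempty. By Lemma \ref{marked} the stratum of $\sigma$ carries a reduced marked fibration of smaller dimension. By induction and \eqref{link}, these collapses are homogeneous in $\Sigma$. When $\dim Y=1$ there are no such pairs, which starts the induction.

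Lemma \ref{homogeneous} now shows that $S$ is equivalent to the vertex $D$. It also shows that $T$ is equivalent to a vertex, since the final Mori fiber space is of kind $(\beta)$. Apply Lemma \ref{twocones}.
\end{proof}

\section{The fractional part}
\label{sec-fractional}

The following two statements are proved together.

\begin{proposition}
\label{infinity}
Let $(Y,\Delta)$ be a log Calabi--Yau pair with dual complex $\Sigma$, and let $Y\to Z$ be a contraction. Suppose that $\fl{\Delta}$ contains all log canonical centers, and is the support of an effective $\qq$-Cartier divisor $G$ which is nef and big over $Z$. Suppose also that some component of $\Delta$ with coefficient less than $1$ dominates $Z$. Then $\Sigma$ has boundary, $\Sigma$ is equivalent in $\widehat{\Sigma}$ to one of its vertices, and $\infty$ is a pole of $\widehat{\Sigma}$.
\end{proposition}

\begin{proposition}
\label{general}
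For any marked fibration, the vertex $D$ is a pole of $\widehat{\dd}(Y,\Delta)$.
\end{proposition}

Assume both statements in dimension less than $\dim Y$. We prove them in the order given.

\begin{proof}[Proof of Proposition \ref{infinity}]
Replace $Y$ by a $\qq$-factorial dlt modification and $G$ by its pullback. The hypotheses persist. The pair $(Y,\Delta-\delta G)$ is klt for small $\delta>0$, so $Y$ is of Fano type over $Z$.

Put $B=\fl{\Delta}$, so that $\dd(B)=\Sigma$. Run the $(K+B)$-program over $Z$, following \eqref{scaling} with $A=G$. The fractional part of $\Delta$ dominates $Z$, so the program ends in a Mori fiber space. Since $G$ has support $B$, each birational step either has a positive component of $B$ or has all components trivial. The last contraction has a positive component.

Thus $\Sigma$ is reduced to a vertex by collapses. In particular it is a point or has a free face, so it has boundary. By Lemma \ref{marked} and Proposition \ref{general} in smaller dimension, the collapses are homogeneous in $\widehat{\Sigma}$. Hence $\Sigma$ is equivalent to a vertex. Lemma \ref{twocones}, applied to $\Sigma$ and $\{\infty\}$, shows that $\infty$ is a pole.
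\end{proof}

\begin{proof}[Proof of Proposition \ref{general}]
Keep the notation of Section \ref{sec-reduced}. By induction, the collapses coming from Lemma \ref{programS} are homogeneous in $\widehat{\Sigma}$. So $S$ is equivalent in $\widehat{\Sigma}$ to the vertex $D$.

For a subcomplex $Q\subset\Sigma$ put
$$
Q^\infty:=Q\cup\bigl(\infty\ast(Q\cap\partial\Sigma)\bigr),
$$
with $Q^\infty=Q$ if $\Sigma$ has no boundary. The full subcomplex of $\widehat{\Sigma}$ complementary to $S$ is $T^\infty$. By Lemma \ref{twocones} it suffices to show that $T^\infty$ is equivalent to a vertex. We follow $\dd(B'')^\infty$ through the program of Lemma \ref{programT}, writing $X$ for the current model. Steps of kind $(\alpha)$ do not change it.

Consider a step of kind $(\beta)$, with positive component $D'$. Let $\sigma\in\Ee$ not have $D'$ as a vertex. Since $\Delta-B''=D$, the marked fibration on $X_\sigma$ is reduced. By Proposition \ref{reduced}, $D'$ gives a pole of $L:=\Lk(\sigma,\Sigma)$. This also applies to the empty cell in the fiber type case.

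By Lemma \ref{hat}, $\sigma$ lies in $\partial\Sigma$ if and only if $\sigma D'$ does. Remove, in order of decreasing dimension, the pairs
$$
(\sigma,\ \sigma D')\quad(\sigma\neq\emptyset),\qquad
(\infty\ast\sigma,\ \infty\ast\sigma D')\quad(\sigma\in\partial\Sigma).
$$
These are elementary collapses. The links in $\widehat{\Sigma}$ of their free faces are $\widehat{L}$ and $\partial L$ respectively, so they are homogeneous by Lemma \ref{hat}. For a birational step, the result is $\dd(B'')^\infty$ on the next model. For the last contraction, it is the vertex $D'$.

Consider a step of kind $(\gamma)$, and let $\sigma\in\Ee$. By Lemma \ref{ray}(1) the contraction has positive-dimensional fibers on $X_\sigma$. We check that its Stein factorization satisfies the hypotheses of Proposition \ref{infinity}.

Let $\Theta$ be the sum of the components of $\fl{B''}$ which do not contain $X_\sigma$. For small $\epsilon>0$, the divisor $G=(D+\epsilon\Theta)|_{X_\sigma}$ is relatively ample. Its support lies in $\fl{\Delta_\sigma}$ by Lemma \ref{centers}. It contains every log canonical center of $(X_\sigma,\Delta_\sigma)$, because $(X,\Delta)$ is dlt outside $D$. Next, let $F$ be a positive component of $\Delta$ with coefficient less than $1$. Then $F\cap X_\sigma$ has a component dominating the base. This component has positive coefficient in $\Delta_\sigma$. By Lemma \ref{centers} it is not in the support of $G$, so its coefficient is less than $1$.

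Proposition \ref{infinity} therefore applies; for the empty cell we use the case just proved. It tells us that $\sigma\in\partial\Sigma$ and that $\infty$ gives a pole of $\Lk(\sigma,\widehat{\Sigma})$. Hence the pairs $(\sigma,\infty\ast\sigma)$, for nonempty $\sigma\in\Ee$, can be removed by homogeneous collapses in order of decreasing dimension. For a birational step, the result is $\dd(B'')^\infty$ on the next model. For the last contraction, it is the vertex $\infty$.

In all cases $T^\infty$ is equivalent to a vertex, as required.
\end{proof}

\section{Reduction to primitive pairs}
\label{sec-proofs}

\begin{proof}[Proof of Theorem \ref{suspension}]
Pass to a $\qq$-factorial dlt model on which the given place is a divisor. The divisor of the function is
$$
N+H-P,
$$
where all three terms are effective, $N\neq0$, and $N$ and $P$ are supported on $\fl{\Delta}$ with no common component.

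Put $B=\Delta-\delta N$ for small $\delta>0$. Then $K_X+B\sim_{\qq}-\delta N$ is not pseudoeffective. By \cite{BCHM} a $(K+B)$-program ends in a Mori fiber space $Y\to Z$. On its ray $R$ we have $N\cdot R>0$. We also have $H\cdot R\geq0$, since the curves of $R$ cover $Y$. Therefore $P\cdot R>0$.

Choose a positive component $D$ of $P$. It is a component of $\fl{B}$. Lemma \ref{marked}, for the empty cell, gives a reduced marked fibration on $Y$. By Proposition \ref{reduced} the vertex $D$ is a pole of the dual complex, and its link is $\dd(D,\Delta_D)$.
\end{proof}

We need two further results from the literature.

\begin{theorem}[Koll\'ar--Xu, {\cite[\S 2]{KX}}]
\label{kx}
Every log Calabi--Yau pair has a crepant dlt model with a fibration whose generic fiber has the same dual complex, such that on this fiber $\fl{\Delta}$ is the support of an effective big and semiample divisor. In the case of maximal intersection the base is a point.
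\end{theorem}

\begin{theorem}[Filipazzi--Mauri--Moraga, \cite{FMM}]
\label{index}
If a log Calabi--Yau pair has maximal intersection and $\Delta=\fl{\Delta}$, then $2(K_X+\Delta)\sim0$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{cone}]
In case (1), apply Proposition \ref{infinity} with $Z$ a point. It shows that $\Sigma$ is equivalent in $\widehat{\Sigma}$ to a vertex $D$. A regular neighborhood of $\Sigma$ in $\widehat{\Sigma}$ is $\Sigma\cup(\partial\Sigma\times[0,1])$. A regular neighborhood of $D$ is the cone over $\widehat{\dd}(D,\Delta_D)$. This argument is valid over any field of characteristic zero.

In case (2), pass to the model of Theorem \ref{kx}. The condition $2(K+\Delta)\not\sim0$ is preserved by crepant birational maps. By Theorem \ref{index} the boundary on the new model is not reduced, so we are in case (1).
\end{proof}

\begin{lemma}
\label{linear}
Cones and suspensions of linear quotients are linear quotients. If a linear quotient $\Lambda$ has boundary, then it is the cone over $\partial\Lambda$, and both $\partial\Lambda$ and $\widehat{\Lambda}$ are linear quotients.
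\end{lemma}
\begin{proof}
For a suspension, add a trivial summand to the representation. For a cone, add also the reflection in that summand.

If $\Lambda=S(V)/G$ has boundary, then $G$ contains reflections. Let $H$ be the stabilizer of a chamber of the subgroup which they generate. Then $\Lambda$ is the quotient of the spherical chamber by $H$. The group $H$ contains no reflection, and it fixes a unit vector $u$ in the interior of the chamber. Coning from $u$ identifies the chamber equivariantly with the unit ball in $u^\perp$. Thus $\Lambda$ is the cone over $\partial\Lambda=S(u^\perp)/H$, and $\widehat{\Lambda}$ is the suspension of $\partial\Lambda$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{reduction}]
Assume that Question \ref{question} has a positive answer in dimension less than $n$. Let $(X,\Delta)$ be non-primitive of dimension $n$, with dual complex $\Sigma$. By \eqref{link}, the links of all nonempty cells of $\Sigma$ are linear quotients.

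If Theorem \ref{suspension} applies to some model, we conclude by Lemma \ref{linear}. Otherwise, apply Theorem \ref{cone} to the generic fiber. It shows that $\Sigma$ with a collar attached is the cone over $\widehat{\Lambda}$, where $\Lambda$ is the link of a vertex. This cone is a linear quotient. By Lemma \ref{linear} the link of each nonempty cell of $\partial\Sigma$ is a cone over its own boundary. So $\partial\Sigma$ is locally collared in $\Sigma$, hence collared \cite[2.25]{RS}. Attaching a collar therefore does not change the PL type of $\Sigma$.

This proves the first statement. Part (1) follows, since the question has a positive answer in dimension at most $4$ \cite[Proposition 5]{KX}. The pairs singled out there are non-primitive by the proof of Theorem \ref{cone}(2).

For (2), we show that $r$ independent units make $\Sigma$ the $r$-fold suspension of the dual complex of a pair of dimension $n-r$. A nonconstant unit vanishes along some component of $\fl{\Delta}$. The proof of Theorem \ref{suspension} then gives a Mori fiber space $Y\to Z$ and a relatively ample divisor $D$, with $\Sigma\cong S^0\ast\dd(D,\Delta_D)$. Modulo constants, the units of order zero along $D$ form a group of rank at least $r-1$. By Lemma \ref{centers} they restrict to units on $D-\fl{\Delta_D}$.

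It remains to see that a unit $u$ which is constant on $D$ is constant. By Lemma \ref{centers}, its divisors of zeros and poles cannot cancel on $D$, so both are disjoint from $D$. Since $D$ is relatively ample, a divisor disjoint from it must be horizontal, and can exist only if $Y\to Z$ has relative dimension one. In that case $\Delta$ has degree $2$ on the fibers, so $\fl{\Delta}$ has at most one horizontal component besides $D$. Thus $u$ has no zeros or no poles, and it is constant. We conclude by induction on $r$.
\end{proof}

\section{Degenerations}
\label{sec-degen}

\begin{proof}[Proof of Theorem \ref{degeneration}]
Let $X$ be the Fano variety containing $Y$. After shrinking $C$, there is a $\qq$-factorial dlt model $(\mathcal{X},\mathcal{Y}+F)$ of $(X,Y)$, projective over $C$, with
$$
K_{\mathcal{X}}+\mathcal{Y}+F\sim_{\qq}0 .
$$
Here $F$ is the reduced fiber over $0$. It is obtained by running the program on a log resolution, as in \cite{NX}. Let $\Sigma$ be its dual complex. The link of the vertex $\mathcal{Y}$ is the dual complex of a minimal dlt model of $Y$. By \cite{NX}, this is the essential skeleton of $Y$. The complementary full subcomplex is $\dd(F)$. Hence the skeleton is PL homeomorphic to the frontier of $N(\dd(F))$ in $\Sigma$.

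Run a $(K_{\mathcal{X}}+F)$-program over $C$. Since $X$ is Fano of Picard number one, it leaves the generic fiber unchanged and ends in a Mori fiber space with base $C$. There the fiber over $0$ is irreducible; call its support $F_0$.

The whole fiber over $0$ is trivial on every ray. So at each step either some component of $F$ is positive or all are trivial. The strata of $F$ are complex projective log Calabi--Yau pairs, and the difference between our two boundaries is the reduced divisor $\mathcal{Y}$. The proof of Lemma \ref{marked} therefore gives reduced marked fibrations on the strata of the free faces. By Proposition \ref{reduced}, all the collapses are homogeneous in $\Sigma$.

It follows that $\dd(F)$ is equivalent to the vertex $F_0$. The frontier of its regular neighborhood is thus PL homeomorphic to the link of that vertex, which is $\dd(F_0,\Delta_{F_0})$.
\end{proof}

\section{The primitive case}
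\label{sec-primitive}

Primitive pairs exist. The quotient of $\mathbb{G}_m^4$ by inversion has dual complex $\mathbb{RP}^3$, which has no boundary and is not a suspension. More generally, let a finite group $G$ act on a torus by automorphisms, and suppose it fixes a nonzero character. That character is a unit on the quotient, and Theorem \ref{suspension} recovers the evident suspension structure of $S^{n-1}/G$. Primitivity may be viewed as an algebraic counterpart of the absence of fixed vectors.

By Theorems \ref{kx} and \ref{index}, a primitive pair with maximal intersection has a model whose boundary is reduced and supports a big and semiample divisor, with $2(K_X+\Delta)\sim0$. On every crepant model, each regular function on $X-\fl{\Delta}$ has order at most zero along every log canonical place. There are also primitive pairs without maximal intersection, such as a Fano manifold with a smooth irreducible anticanonical divisor.

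Our method gives no information about the dual complex of a primitive pair beyond its links. What it shows is that an exotic four-sphere, or any other failure of Question \ref{question}, would have to occur for a primitive pair first.

\end{document}
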